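# Pseudograph associahedra with integer coordinates of cubic size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carr, Devadoss and Forcey proved that the tubings of a pseudograph form the face poset of a simple polyhedron, and realized it with exponentially large integer coordinates. We give an explicit Delzant realization, for every pseudograph, whose vertex coordinates are integers of absolute value at most $(d+1)^3/4$, where $d$ is the dimension. To our knowledge, no polynomial bound was known even for graph associahedra of simple graphs. We prove that the exponent 3 is optimal for the standard normal fan, even after an arbitrary affine change of coordinates. The construction extends to all poset associahedra of Devadoss, Forcey, Reisdorf and Showers. In contrast, the normal fans of some nestohedra force exponential coordinates.

## 1. Introduction

Let $G$ be a finite pseudograph with node set $V$ and edge set $E$, and let $n=|V|\ge1$. Loops and multiple edges are allowed, and $G$ may be disconnected.

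A *bundle* is a maximal set of parallel non-loop edges, possibly a single edge. Deleting the loops and keeping one edge of each bundle gives the *underlying simple graph*. The number $r$ of deleted edges is the number of *redundant* edges.

A *tube* is a proper nonempty connected subgraph that meets every bundle joining two of its nodes. Two tubes are *compatible* if they are nested, or if they are disjoint and not joined by an edge. A *tubing* is a set of pairwise compatible tubes that does not contain all the components of $G$.

We view subgraphs as subsets of $V\sqcup E$. We write $x(S)=\sum_{a\in S}x_a$, and $\mathbf 1_S$ for the indicator vector of $S$.

### 1.1 Previous results

The main theorem of Carr, Devadoss and Forcey [3, Theorem 1] says that the tubings of $G$, ordered by reverse inclusion, form the face poset of a simple polyhedron of dimension $d=n-1+r$. This *pseudograph associahedron* is bounded exactly when $G$ has no loops. For loopless $G$ they give an integer realization with facet normals $\mathbf 1_t$, in which the node coordinates sum to $(|V|+|E|)^{2n}$ [3, Theorem 11].

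Two later papers strengthen this theorem. Both use iterated truncations and give no bound on coordinates.

* Choi, Park and Park [4] show that loopless pseudograph associahedra have Delzant realizations. This means that the facet normals at each vertex form a lattice basis.
* Devadoss, Forcey, Reisdorf and Showers [6] extend polytopality to tubings of arbitrary finite posets.

More is known for connected simple graphs, where one obtains the graph associahedra of [2].

* The explicit general realizations are exponential. Devadoss's coordinates sum to $3^{n-2}$ [5]. The Minkowski sums of Postnikov [14] and Feichtner and Sturmfels [9] have coordinates up to $2^{n-1}$. See also Zelevinsky [16]. Recent related constructions still use powers of 3 [10].
* Pilaud [13] proved that the quadratic right-hand sides $\binom{|t|+1}{2}$ realize the standard normal fan if and only if every cycle of the graph induces a clique.
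* Padrol, Pilaud and Poullot [12] describe the cone of all admissible real right-hand sides. We know of no earlier polynomial bound for an integer point in its interior.

### 1.2 New results

Put $N=d+1$ and $M=\lfloor N^2/4\rfloor$. Let $t$ be a tube or $G$ itself. Let $w(t)$ be the number of nodes of $t$ plus the number of redundant edges of $t$. Let $\beta(t)$ be the cycle rank (edges minus nodes plus components) of the underlying simple graph of $t$. Define

$$z(t)=\binom{w(t)}2+M\,\beta(t) \tag{1}$$

and

$$K(G)=\Big\{x\in\mathbb R^{V\sqcup E}:\ x(G)=z(G),\quad x(B)=0\ \text{ for all bundles }B,\quad x(t)\ge z(t)\ \text{ for all tubes }t\Big\}. \tag{2}$$

**Theorem A.** *Let $G$ be any pseudograph, and let $\Delta\ge1$ bound the degrees of its underlying simple graph.*

1. *$K(G)$ is a pointed simple polyhedron of dimension $d$, bounded exactly when $G$ has no loops. Sending a nonempty face to the set of tubes whose inequalities are tight on it is an isomorphism onto the poset of tubings under reverse inclusion.*
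2. *$K(G)$ is Delzant and has integer vertices, given by formula (6) below.*
3. *Every vertex satisfies $0\le x_v\le\binom N2+(\Delta-1)M$ for $v\in V$, and $|x_e|\le\binom N2$ for $e\in E$. In particular,*
$$\|x\|_\infty\le \tfrac14(\Delta+1)(d+1)^2\qquad\text{and}\qquad\|x\|_\infty\le\tfrac14(d+1)^3 .$$

The idea behind (1) is as follows. The quadratic term can fail to be strictly supermodular when two tubes have a disconnected intersection. It loses at most $M$ for each extra component of the intersection, while the cycle rank gains at least 1.

For a connected simple graph the edge coordinates vanish, so $K(G)$ is a lattice polytope in $[0,n^3/4]^V$. Its inner normal fan is the *nested fan*, with cones
$$\operatorname{cone}\{\mathbf 1_t:t\in T\}+\mathbb R\mathbf 1_V\qquad(T\text{ a tubing}).$$
This is the fan of the realizations in [5, 9, 12, 13, 14, 16]. For this fan both bounds in Theorem A have the optimal order.

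**Theorem B.**

1. *For every $n\ge126$ there is a connected simple graph on $n$ nodes with the following property. For every polytope $Q$ with its nested fan, and every norm, the diameter of $Q$ is at least $2^{-18}n^3$ times the least distance between two vertices of $Q$. Hence no affinely isomorphic copy of $Q$ with integer vertices, in any ambient dimension, fits in a coordinate cube of side less than $2^{-18}n^3$.*
2. *For $2\le\Delta\le n-3$ there is a connected simple graph with $n$ nodes and maximum degree $\Delta$ such that every polytope with its nested fan and vertices in $\mathbb Z^V$ has width at least $\frac{\Delta-1}{2}\big\lfloor (n-\Delta-1)^2/4\big\rfloor$ in some coordinate.*

When $\Delta\to\infty$ and $\Delta=o(n)$, part 2 is within a factor $2+o(1)$ of the upper bound.

**Theorem C.** *Let $P$ be a nonempty finite poset with $\eta$ cover relations, and let $d$ be the dimension of its poset associahedron in the sense of [6]. With $w$ and $\beta$ as in (3) below, formulas (1) and (2) give a Delzant realization of this polytope. Its vertex coordinates are integers of absolute value at most $(\eta+2)(d+1)^2/4$.*

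These polytopes include all nestohedra [6]. For nestohedra, no polynomial bound in the dimension alone is possible with the standard fan and lattice.

**Theorem D.** *For every $m\ge1$ there is a connected building set on a set $V$ of size $3m+1$ such that every polytope with its nested fan and vertices in $\mathbb Z^V$ has width at least $3^m$ in some coordinate.*

The lower bounds concern the nested fan, and in Theorem B(1) also its linear images. We make no claim about realizations with other normal fans, nor that Theorem C is sharp in terms of $|P|$.

The proofs of Theorems A and C do not use the polytopality results of [3, 6]. They borrow the uncrossing method of Edmonds and Giles [8], the greedy description of vertices due to Edmonds [7], and Zelevinsky's idea of nested expansions [16].

## 2. Posets with bundles

We prove Theorems A and C together.

Let $P$ be a nonempty finite poset, and let $V$ be its set of minimal elements. The *boundary* of $a\in P$ is $\partial a=\{b:b<a\}$. Connectivity refers to the comparability graph, and $c(L)$ is the number of components of a lower set $L$.

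Fix a family $\mathcal B$ of pairwise disjoint nonempty subsets of $P\setminus V$, called *bundles*, such that:

* all elements of a bundle $B$ have the same boundary, written $\partial B$;
* every non-minimal element outside the bundles has connected boundary.

A lower set $L$ is *filled* if $\partial B\subseteq L$ implies $B\cap L\neq\emptyset$. A *tube* is a nonempty connected filled lower set other than $P$. A *tubing* is a set of tubes, pairwise nested or disjoint, such that the union of every subfamily is filled and different from $P$.

Two cases matter.

**Posets.** Let the bundles be all the classes of non-minimal elements with equal boundary. This gives the tubings of [6], whose terminology we follow.

**Pseudographs.** Let $P=V\sqcup E$, ordered by incidence, with the bundles of Section 1. Loops lie in no bundle. The tubes are those of Section 1. A union of disjoint tubes is filled exactly when no edge joins two of them, and it equals $P$ exactly when these tubes are all the components of $G$. So the tubings also agree with those of Section 1.

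We use two elementary facts throughout. First, pairwise disjoint nonempty connected lower sets are the components of their union. Second, if a lower set $L$ meets a bundle $B$, then $(B\cap L)\cup\partial B$ lies in one component of $L$. In particular, the components of a filled lower set are filled.

The *parts* of a filled lower set $L\ne P$ are its components, which are tubes. The only part of $P$ is $P$ itself.

For $y,y'\in\mathbb R^P$, write $y\equiv y'$ if $y-y'\in\operatorname{span}\{\mathbf 1_B:B\in\mathcal B\}$.

Given a lower set $L$, repeatedly add a whole bundle that is disjoint from the current set and whose boundary is contained in it. Any fixed order of choices will do. The process ends in a filled lower set $\overline L$. It has the same minimal elements as $L$, it is connected if $L$ is, and $\mathbf 1_{\overline L}\equiv\mathbf 1_L$.

For a lower set $L$ define

$$w(L)=|L|-\#\{B:B\cap L\neq\emptyset\},\qquad \beta(L)=\sum_{B:\,B\cap L\ne\emptyset}\big(c(\partial B)-1\big)-|L\cap V|+c(L). \tag{3}$$

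For pseudographs these are the functions of Section 1. Put $N=w(P)=|P|-|\mathcal B|$, $d=N-1$ and $M=\lfloor N^2/4\rfloor$. Define $z$ on tubes and on $P$ by (1), and define $K\subseteq\mathbb R^P$ by (2), with $P$ in place of $G$.

Two tubes *cross* if they intersect and neither contains the other.

**Lemma 1.**

1. *On lower sets, $w$ and $\beta$ are nondecreasing and additive over components.*
2. *If $L\subsetneq L'$ are filled lower sets, then $w(L)<w(L')$. In particular, $w(t)\ge1$ for every tube $t$.*
3. *If tubes $s,t$ cross, and $I=\overline{s\cap t}$ and $J=\overline{s\cup t}$, then*
$$w(I)+w(J)\ge w(s)+w(t),\qquad \beta(I)+\beta(J)\ge\beta(s)+\beta(t)+c(I)-1 .$$

*Proof.* (1) Additivity holds because a bundle meets at most one component. For monotonicity, add to $L$ one element $a$ with $\partial a\subseteq L$.

* If $a$ is minimal, then $w$ increases by 1 and $\beta$ is unchanged.
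* If $a$ lies in a bundle $B$ disjoint from $L$, then $w$ is unchanged. The sum in (3) increases by $c(\partial B)-1$, and $c$ decreases by at most this amount.
* Otherwise $\partial a$ lies in one component of $L$. Then $w$ increases by 1 and $\beta$ is unchanged.

(2) Add a minimal element of $L'\setminus L$ first. Since $L$ is filled, the second case above does not occur.

(3) The number of bundles met by a set is a submodular function, so $w$ is supermodular. Monotonicity now gives the first inequality.

For filled $L$, the sum in (3) equals
$$\sigma(L):=\sum_{B:\,\partial B\subseteq L}\big(c(\partial B)-1\big).$$
The function $\sigma$ is nondecreasing and supermodular, so $\sigma(I)+\sigma(J)\ge\sigma(s)+\sigma(t)$. Also $|I\cap V|+|J\cap V|=|s\cap V|+|t\cap V|$ and $c(s)=c(t)=c(J)=1$. The second inequality follows. ∎

For a filled lower set $L$, put
$$q(L)=\sum_{p\text{ a part of }L}\binom{w(p)}2,\qquad z(L)=\sum_{p\text{ a part of }L}z(p)=q(L)+M\beta(L).$$
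We will use
$$\binom{a+b}2=\binom a2+\binom b2+ab,\qquad\text{where } 0\le ab\le M\text{ for integers } a,b\ge 0\text{ with }a+b\le N. \tag{4}$$
By (4) and Lemma 1(1), $q$ is nondecreasing on filled lower sets.

**Lemma 2.**

1. *If tubes $s,t$ cross, then $z(s)+z(t)<z(\overline{s\cap t})+z(\overline{s\cup t})$.*
2. *If $t_1,\dots,t_k$ are pairwise disjoint tubes whose union $U$ is not filled or equals $P$, then $\sum_i z(t_i)<z(\overline U)$.*

*Proof.* (1) Let $I,J$ be as in Lemma 1, and assume $w(s)\ge w(t)$. By Lemma 1(2), $g=w(J)-w(s)\ge1$. By Lemma 1(3), $w(I)\ge w(t)-g$. Hence
$$\binom{w(J)}2-\binom{w(s)}2\ \ge\ g\,w(s)\ >\ g\,(w(t)-1)\ \ge\ \binom{w(t)}2-\binom{w(I)}2 .$$
Since $J$ is connected, $q(J)=\binom{w(J)}2$. By (4), $q(I)\ge\binom{w(I)}2-(c(I)-1)M$. Therefore
$$q(I)+q(J)>q(s)+q(t)-(c(I)-1)M .$$
Adding $M$ times the inequality for $\beta$ in Lemma 1(3) gives the claim.

(2) By Lemma 1(1), $\beta(\overline U)\ge\beta(U)=\sum_i\beta(t_i)$.

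Some part of $\overline U$ contains at least two of the $t_i$. If $\overline U=P$, this holds because $k\ge2$. Otherwise there is a bundle $B$ with $\partial B\subseteq U$ and $B\cap U=\emptyset$. Each $t_i$ is filled, so $\partial B$ meets at least two of them, and these lie in one component of $\overline U$.

Every part $p$ of $\overline U$ satisfies $w(p)\ge\sum_{t_i\subseteq p}w(t_i)$, and every $w(t_i)$ is positive. So (4) gives $q(\overline U)>\sum_i q(t_i)$. ∎

## 3. The faces of $K$

An *expansion* of $y\in\mathbb R^P$ is a choice of $\alpha\in\mathbb R$ and of $\mu_t\ge0$, one for each tube, such that
$$y\equiv\alpha\mathbf 1_P+\sum_t\mu_t\mathbf 1_t .$$
Its *value* is $\alpha z(P)+\sum_t\mu_tz(t)$. It is *nested* if $\{t:\mu_t>0\}$ is a tubing. Maximizing the value over all expansions of $y$ is the linear program dual to $\min\{\langle y,x\rangle:x\in K\}$.

**Lemma 3.** *Every $y$ has at most one nested expansion.*

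*Proof.* Take a nested expansion with support $T$. Put
$$\hat y=\alpha\mathbf 1_P+\sum_{t\in T}\mu_t\mathbf 1_t,\qquad h(t)=\alpha+\sum_{s\in T,\ s\supseteq t}\mu_s\quad(t\in T).$$
Since $T$ does not cover $P$, we have $\alpha=\min\hat y$. For $\theta>\alpha$, the set $\{\hat y\ge\theta\}$ is the union of the tubes $t\in T$ with $h(t)\ge\theta$. Its components are the maximal such tubes, namely those with $h(t)-\mu_t<\theta\le h(t)$. Thus $\hat y$ determines $\alpha$, $T$ and all the $\mu_t$.

It remains to show that $y$ determines $\hat y$. Every set $\{\hat y\ge\theta\}$ is a filled lower set, so
$$\max_{B}\hat y=\min_{\partial B}\hat y\qquad\text{for every bundle }B. \tag{5}$$
Suppose that two vectors congruent to $y$ both satisfy (5). Their difference vanishes outside the bundles and is constant on each bundle. If it is nonzero, choose a bundle $B$ with nonzero constant and with $|\partial B|$ minimal. Bundles meeting $\partial B$ have smaller boundary, so the difference vanishes on $\partial B$. This contradicts (5). ∎

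**Lemma 4.** *If $y$ has an expansion, then it has a nested expansion, and this is the unique expansion of maximum value.*

*Proof.* Fix any expansion $(\alpha^0,\mu^0)$ of $y$, and consider all expansions with $\alpha\ge\alpha^0$. They form a compact set, because $y_v=\alpha+\sum_{t\ni v}\mu_t$ for $v\in V$ and every tube meets $V$. Take a maximizer of the value on this set.

Suppose that its support is not a tubing. There are two possibilities.

* The support contains crossing tubes $s,t$. Decrease $\mu_s$ and $\mu_t$ by a small $\varepsilon>0$. Add $\varepsilon$ to the coefficient of each part of $\overline{s\cap t}$, and then to that of each part of $\overline{s\cup t}$.
* The support has no crossing pair. Then the maximal members of some subfamily are tubes $t_1,\dots,t_k$ as in Lemma 2(2). Decrease each $\mu_{t_i}$ by $\varepsilon$, and add $\varepsilon$ to the coefficient of each part of $\overline U$.

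In both cases we obtain an expansion of $y$ in which $\alpha$ has not decreased. By Lemma 2 its value is larger, a contradiction.

So every maximizer is nested, and by Lemma 3 it is the unique nested expansion of $y$. Hence $(\alpha^0,\mu^0)$ either is that expansion or has strictly smaller value. ∎

For $x\in K$ let $T(x)=\{t:x(t)=z(t)\}$.

**Proposition 5.** *The sets $T(x)$, for $x\in K$, are exactly the tubings. The polyhedron $K$ is pointed and simple, and the face of a tubing $T$ has dimension $d-|T|$. If every non-minimal element lies in a bundle, then $K$ is bounded.*

*Proof.* Let $x\in K$ and $y=\sum_{t\in T(x)}\mathbf 1_t$. This expansion of $y$ has value $\langle y,x\rangle$, so it is optimal by weak duality. By Lemma 4, $T(x)$ is a tubing.

Conversely, let $T$ be a tubing and $y=\sum_{t\in T}\mathbf 1_t$. By Lemmas 3 and 4, this expansion is the unique dual optimum. We apply strict complementarity [15, §7.9]: if a linear program has an optimum, then there is an optimal primal–dual pair in which each inequality is tight exactly when its multiplier is positive. This gives $x\in K$ with $T(x)=T$.

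The nonempty faces of a polyhedron correspond to the sets of inequalities tight at its points, with inclusion reversed. So the face poset of $K$ is the poset of tubings.

For a tubing $T$, the vectors $\mathbf 1_t$ ($t\in T$), $\mathbf 1_P$ and $\mathbf 1_B$ ($B\in\mathcal B$) are linearly independent. Indeed, the $\mathbf 1_B$ are independent, and a small multiple of any other dependence would give a second nested expansion of $\sum_{t\in T}\mathbf 1_t$. So the face of $T$ has dimension $|P|-|\mathcal B|-1-|T|=d-|T|$, and it lies in exactly $|T|$ facets.

The vectors $\mathbf 1_L$ of lower sets span $\mathbb R^P$. Each is congruent to the sum of the indicator vectors of the parts of $\overline L$. So the constraint vectors span $\mathbb R^P$, and $K$ is pointed.

Finally, suppose that every non-minimal element lies in a bundle. Given $y$, subtract a large constant on each bundle, in order of increasing $|\partial B|$, to obtain an order-reversing vector. Such a vector is a multiple of $\mathbf 1_P$ plus a nonnegative combination of indicators of lower sets. So every $y$ has an expansion, and every linear functional is bounded below on $K$. ∎

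If a pseudograph has a loop $\ell$ at a node $v$, then $\mathbf 1_{\{v\}}-\mathbf 1_{\{\ell\}}$ is a recession direction of $K$. This completes the proof of Theorem A(1).

## 4. The vertices of $K$

Let $x$ be a vertex and $T=T(x)$, so that $|T|=d$. List $T\cup\{P\}$ as $t_1,\dots,t_N=P$ in an order extending inclusion. Put $L_0=\emptyset$ and $L_j=t_1\cup\dots\cup t_j$.

Each $L_j$ is filled. Its parts are the maximal members of $\{t_1,\dots,t_j\}$, and these include $t_j$. Hence the $L_j$ increase strictly, and $x(L_j)=z(L_j)$. Since $w(L_0)=0$ and $w(L_N)=N$, Lemma 1(2) gives $w(L_j)=j$.

The *time* of $a\in P$ is the least $j$ with $a\in L_j$. In each bundle choose an element of least time and call it the *leader*. Then $w(L_j)$ is the number of non-leaders in $L_j$. So exactly one non-leader has time $j$; call it $a_j$.

Let $a$ be a minimal element of $L_j\setminus L_{j-1}$. If $a$ lies in a bundle, then that bundle meets $L_{j-1}$, because $L_{j-1}$ is filled. So $a$ is not a leader, and $a=a_j$. It follows that if $a_j$ lies in a bundle, the leader of that bundle has time less than $j$. Call this time the *parent* of $j$. This defines a rooted forest on $\{1,\dots,N\}$.

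Put $\delta_j=z(L_j)-z(L_{j-1})$. Eliminating the leaders by the equations $x(B)=0$, we get
$$\delta_j=x(L_j\setminus L_{j-1})=x_{a_j}-\sum_{i\text{ a child of }j}x_{a_i}.$$
Therefore

$$x_{a_j}=\sum_{i\text{ in the subtree rooted at }j}\delta_i,\qquad x_{\text{leader of }B}=-\sum_{j:\ a_j\in B}x_{a_j}. \tag{6}$$

**Integrality and the Delzant property.** By (6), $x$ is integral. The same computation gives an integer solution when the numbers $z(t_j)$ are replaced by arbitrary integers. So the map $x\mapsto(x(t))_{t\in T}$ sends the lattice
$$\{x\in\mathbb Z^P:\ x(P)=0,\ x(B)=0\text{ for all }B\}$$
bijectively onto $\mathbb Z^d$. This is the Delzant property, and Theorem A(2) follows.

**Proof of Theorem C.** We have $\delta_j\ge0$ and $\sum_j\delta_j=z(P)$. The indices of the non-leaders of one bundle are siblings, so their subtrees are disjoint. By (6), every coordinate is, up to sign, a sum of $\delta_i$ over distinct indices. Hence
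$$\|x\|_\infty\le z(P)=\binom N2+M\beta(P).$$
Every component of $\partial a$ contains an element covered by $a$, and $c(P)\le|V|$. So $\beta(P)\le\eta$, and $\|x\|_\infty\le(\eta+2)N^2/4$. With Proposition 5, this proves Theorem C. ∎

**Proof of Theorem A(3).** Write $\delta_j=\delta'_j+M\delta''_j$, where $\delta'_j$ and $\delta''_j$ are the increments of $q$ and $\beta$. Both are nonnegative, and $\sum_j\delta'_j=\binom N2$.

Since $L_j$ is filled, $\beta(L_j)$ is the cycle rank of the simple graph induced on the nodes of $L_j$. So $\delta''_j=0$ if $a_j$ is an edge, and $\delta''_j\le\Delta-1$ if $a_j$ is a node.

Only indices of edges have parents. Thus in (6) a node coordinate $x_{a_j}$ involves no nonzero $\delta''_i$ except possibly $\delta''_j$, and an edge coordinate involves none. This gives the stated bounds on $x_v$ and $|x_e|$, and hence $\|x\|_\infty\le(\Delta+1)N^2/4$.

If $N\ge2$ we may take $\Delta=N-1$, which gives $N^3/4$. If $N=1$, all coordinates vanish. ∎

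## 5. Lower bounds

### 5.1 Support functions

A *connected building set* on $V$ is a family of nonempty subsets, called blocks, that contains $V$ and all singletons and is closed under unions of intersecting members. The connected node sets of a connected simple graph are an example. The components of $S\subseteq V$ are the maximal blocks inside $S$.

The tubings, also called nested sets, are the families of proper blocks that are pairwise nested or disjoint and in which no union of two or more disjoint members is a block. The nested fan is defined as in Section 1. It coarsens the braid fan [14]: the indicator vectors of any chain of subsets of $V$ lie in a common cone.

Let $Q\subset\mathbb R^V$ be a polytope with this normal fan. Put
$$\varphi(y)=\min_{x\in Q}\langle y,x\rangle,\qquad f(S)=\varphi(\mathbf 1_S).$$
Then $\varphi(y+y')\ge\varphi(y)+\varphi(y')$, with equality exactly when $y$ and $y'$ have a common minimizer. This has three standard consequences (compare [7]).

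* $f$ is supermodular, since $f(S)+f(S')\le\varphi(\mathbf 1_{S\cup S'}+\mathbf 1_{S\cap S'})=f(S\cup S')+f(S\cap S')$.
* $f$ is additive over components.
* For each ordering $v_1,\dots,v_n$ of $V$, the point with coordinates $x_{v_j}=f(\{v_1,\dots,v_j\})-f(\{v_1,\dots,v_{j-1}\})$ is a vertex of $Q$.

Translate $Q$ so that $f$ vanishes on singletons. Then $f$ is nonnegative and nondecreasing, and for a graph it vanishes on independent sets. If $Q$ had integer vertices, it still does, and $f$ is integer-valued. The width of $Q$ in coordinate $v$ is $f(V)-f(V-v)$.

For distinct $a,b\notin S$ put
$$D_{ab}(S)=f(S+a+b)-f(S+a)-f(S+b)+f(S).$$
Orderings that begin with $S,a,b$ and with $S,b,a$, and otherwise agree, give vertices whose difference is $\pm D_{ab}(S)(\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}})$. Moreover,

$$D_{ab}(S)>0\quad\text{if $S\neq\emptyset$ and both $S+a$ and $S+b$ are blocks,} \tag{7}$$

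because these two blocks cross, so their facets are disjoint.

In Sections 5.2 and 5.3 the building set comes from a graph.

### 5.2 Proof of Theorem B(2)

**Lemma 6.** *Let $A$, $A'$, $U$, $\{v\}$, $\{v'\}$ be pairwise disjoint node sets. Suppose that $A+v$ and $A'+v'$ are connected with no edge between them, and that every node of $U$ is adjacent to both $v$ and $v'$. Suppose also that every positive $D_{ab}(S)$ with $a\in A$ and $b\in A'$ is at least $\varepsilon$. Then, with $R=A\cup A'\cup\{v,v'\}$,*
$$f(R\cup U)\ge f(R)+\varepsilon\,|A|\,|A'|\,|U| .$$

*Proof.* Order $A$ and $A'$ so that all the sets $A_i=\{v,a_1,\dots,a_i\}$ and $A'_j=\{v',b_1,\dots,b_j\}$ are connected. Fix $u\in U$ and put
$$g(i,j)=f\big((A_i\cup A'_j)+u\big)-f(A_i\cup A'_j).$$
This function is nonnegative and nondecreasing in each variable. Since $f(A_i\cup A'_j)=f(A_i)+f(A'_j)$, we have
$$g(i,j)-g(i-1,j)-g(i,j-1)+g(i-1,j-1)=D_{a_ib_j}\big((A_{i-1}\cup A'_{j-1})+u\big).$$
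By (7), the right side is at least $\varepsilon$. Summing over $i$ and $j$ gives
$$f(R+u)-f(R)\ \ge\ \varepsilon|A||A'|+g(|A|,0)+g(0,|A'|)-g(0,0)\ \ge\ \varepsilon|A||A'| .$$
Finally, supermodularity gives $f(R\cup U)-f(R)\ge\sum_{u\in U}\big(f(R+u)-f(R)\big)$. ∎

To prove Theorem B(2), join two nodes $v,v'$ to all nodes of a set $U$ of size $\Delta-1$. Attach a pendant path with node set $A$ at $v$, and one with node set $A'$ at $v'$. Choose their sizes as equal as possible, with $|A|+|A'|=n-\Delta-1$.

If $Q$ has integer vertices, Lemma 6 applies with $\varepsilon=1$. By supermodularity, the widths in the coordinates $v$ and $v'$ have sum at least
$$f(V)-f(V-v-v')=f(V)-f(A\cup A')\ \ge\ f(V)-f(R)\ \ge\ (\Delta-1)|A||A'| .$$
One of the two widths is at least half of this. ∎

### 5.3 Proof of Theorem B(1)

A general norm may put different edge directions on very different scales. We therefore use a graph in which Lemma 6 applies to every pair of nodes on the same side of a bipartition.

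**The graph.** Let $k=2^{s-2}\ge16$. Let $X$ and $Y$ be two copies of $\mathbb F_2^s\setminus\{0\}$, and join $x\in X$ to $y\in Y$ when $x\cdot y=1$. This connected bipartite graph has $8k-2$ nodes and is $2k$-regular. Two distinct nodes on the same side have $k$ common neighbours, and each has $k$ further neighbours.

Its biadjacency matrix $\Gamma$ has $\Gamma\Gamma^{\mathsf T}$ equal to $2k$ on the diagonal and $k$ elsewhere. So the second largest adjacency eigenvalue is $\sqrt k$. In a $\delta$-regular graph with second eigenvalue $\lambda$, at least $(\delta-\lambda)|S||V\setminus S|/|V|$ edges leave any set $S$ [1, §9.2]. Hence

$$\text{at least }\big(k-\tfrac12\sqrt k\big)|S|\text{ edges leave }S\text{ whenever }|S|\le|V|/2. \tag{8}$$

Let $Q$ have the nested fan of this graph. Scale the norm so that the least distance between vertices is 1, and let $\rho$ be the diameter. We show that $\rho\ge k^3/64$.

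**Cuts.** Put $\gamma(S)=f(V)-f(S)-f(V\setminus S)$. This is the width of $Q$ for the functional $\mathbf 1_S$. The same function governs lattice width in [11]. It is symmetric and submodular, and it is positive for $\emptyset\ne S\ne V$. By supermodularity of $f$,

$$\gamma(S)\ge f(S_1\cup S_2)-f(S_1)-f(S_2)\qquad(S_1\subseteq S,\ S_2\subseteq V\setminus S). \tag{9}$$

For $a\ne b$ let $\kappa(a,b)=\min\{\gamma(S):a\in S,\ b\notin S\}$. We claim that

$$D_{ab}(S)>0\quad\Longrightarrow\quad D_{ab}(S)\ge\kappa(a,b)/\rho . \tag{10}$$

Indeed, $D_{ab}(S)(\mathbf 1_{\{a\}}-\mathbf 1_{\{b\}})$ is a difference of two distinct vertices, so its norm is at least 1. Choose $y$ of dual norm 1 with $D_{ab}(S)(y_a-y_b)\ge1$. Write $y=\alpha\mathbf 1_V+\sum_i\lambda_i\mathbf 1_{S_i}$, where the $S_i$ form a chain and $\lambda_i>0$. Their complements also form a chain, so
$$\rho\ \ge\ -\varphi(-y)-\varphi(y)=\sum_i\lambda_i\gamma(S_i)\ \ge\ (y_a-y_b)\,\kappa(a,b).$$
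This proves (10).

**Choosing a scale.** Among all $H\subseteq V$ with $|V\setminus H|\le2$, choose one that maximizes
$$\tau=\min\{\kappa(a,b):a,b\in H,\ a\ne b\}.$$
Then $\tau>0$. Put $\varepsilon=\tau/\rho$. By (10), every positive $D_{ab}(S)$ with $a,b\in H$ is at least $\varepsilon$. Call a set $S$ *cheap* if $\gamma(S)\le\tau$.

**Case 1: some cheap set $S$ has $k/4<|S|\le|V|/2$.**

For $u\in S$, let $A_u$ be the set of neighbours of $u$ in $H\setminus S$. By (8), the average of $|A_u|$ over $u\in S$ is at least $k-\frac12\sqrt k-2\ge 3k/4$.

List $A_u$ as $a_1,a_2,\dots$. By (7), adding $a_j$ to $\{u,a_1,\dots,a_{j-1}\}$ increases $f$ by at least
$$\sum_{i<j}D_{a_ia_j}(\{u,a_1,\dots,a_{i-1}\})\ge(j-1)\varepsilon .$$
So $f(A_u+u)\ge\varepsilon\binom{|A_u|}2$.

The sets $S\cap X$ and $A_u$ are independent, so $f$ vanishes on them. By (9) and supermodularity,
$$\tau\ \ge\ f\big((V\setminus S)\cup(S\cap X)\big)-f(V\setminus S)\ \ge\sum_{u\in S\cap X}f(A_u+u).$$
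The same holds with $Y$ in place of $X$. Adding the two inequalities and using convexity, we get
$$2\tau\ \ge\ \varepsilon\sum_{u\in S}\binom{|A_u|}2\ \ge\ \varepsilon\cdot\frac k4\binom{3k/4}{2}\ \ge\ \varepsilon\,\frac{k^3}{16}.$$
So $\rho\ge k^3/32$.

**Case 2: there is no such set.**

Then every cheap set, or its complement, has at most $k/4$ elements. Let $Z$ be the union of all cheap sets with at most $k/4$ elements. Any two nodes $a,b$ outside $Z$ satisfy $\kappa(a,b)>\tau$. By the maximality of $\tau$, we have $|Z|\ge3$.

So $Z$ contains two distinct nodes $v,v'$ on the same side. Let $S$ be the union of two cheap sets of size at most $k/4$ that contain $v$ and $v'$ respectively. Then $|S|\le k/2$, and $\gamma(S)\le2\tau$ by submodularity.

Within $H\setminus S$, let $A$ be the set of nodes adjacent to $v$ but not $v'$, let $A'$ be the set adjacent to $v'$ but not $v$, and let $U$ be the set adjacent to both. Each of these has at least $k-k/2-2\ge3k/8$ elements. The sets $\{v,v'\}$ and $A\cup A'\cup U$ are independent. So (9) and Lemma 6 give
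$$2\tau\ \ge\ f(A\cup A'\cup U\cup\{v,v'\})\ \ge\ \varepsilon\,(3k/8)^3 .$$
Hence $\rho\ge27k^3/1024\ge k^3/64$.

**General $n$.** For $n\ge126$, choose a power of two $k\ge16$ with $8k-2\le n<16k-2$. Attach leaves to the graph above until it has $n$ nodes. Let $V_0$ be the original node set, and add the leaves one at a time to get a chain of connected sets $V_0\subset V_1\subset\dots\subset V$.

The tubings that contain the proper members of this chain consist of those members together with a tubing of the graph on $V_0$. So the corresponding face of $Q$ has constant leaf coordinates, and it is a translate of a polytope in $\mathbb R^{V_0}$ with the nested fan of the original graph. Its vertices are vertices of $Q$. Hence the ratio of diameter to least vertex distance for $Q$ is at least $k^3/64\ge2^{-18}n^3$.

For the last assertion of Theorem B(1), pull back the $\ell^\infty$ norm by the affine isomorphism. Distinct integer points are at distance at least 1 in that norm. ∎

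### 5.4 Proof of Theorem D

Let $V=Y_0\sqcup Y_1\sqcup\dots\sqcup Y_m$, where $Y_0=\{v_0\}$ and $|Y_j|=3$ for $j\ge1$. The blocks are the singletons and the sets that meet exactly the layers $Y_0,\dots,Y_j$ for some $j$. This is a connected building set. Let $Q$ have its nested fan and integer vertices.

Write $Y_{>j}=\bigcup_{i>j}Y_i$. For any choice of $v_i\in Y_i$, put $S_j=\{v_0,\dots,v_j\}$ and $S_{-1}=\emptyset$. We prove by downward induction on $j$ that, for all such choices,

$$f(S_j\cup Y_{>j})-f(S_{j-1})\ge3^{m-j}. \tag{11}$$

For $j=m$, the blocks $S_{m-1}$ and $\{v_m\}$ lie in no common tubing, because their union is a block. So $f(S_m)>f(S_{m-1})$, and (11) follows by integrality.

For $j<m$, put $R=S_j\cup Y_{>j+1}$. This set misses $Y_{j+1}$, so its components are $S_j$ and singletons. Hence $f(R)=f(S_j)\ge f(S_{j-1})$. By supermodularity and the induction hypothesis,
$$f(R\cup Y_{j+1})-f(R)\ \ge\sum_{v\in Y_{j+1}}\big(f(R+v)-f(S_j)\big)\ \ge\ 3\cdot3^{m-j-1}.$$
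This proves (11).

For $j=0$ we get $f(V)\ge3^m$. All components of $V-v_0$ are singletons, so $f(V-v_0)=0$. The width in coordinate $v_0$ is therefore at least $3^m$. ∎

### 5.5 Positive Minkowski sums cannot give Theorem A

Reweighting the construction of [9, 14] cannot give a polynomial bound. Suppose that
$$Q=\sum_{|C|\ge2}\lambda_C\operatorname{conv}\{\mathbf 1_{\{v\}}:v\in C\},\qquad\lambda_C\ge0,$$
has integer vertices and the nested fan of a connected graph. Then $f(S)=\sum_{C\subseteq S}\lambda_C$. By Möbius inversion the $\lambda_C$ are integers. By additivity over components, they vanish on disconnected sets.

If $C$ is an induced path with ends $a,b$ and at least three nodes, then $\lambda_C=D_{ab}(C-a-b)$, which is at least 1 by (7).

Now take a path on $m\ge3$ nodes, replace each node by three independent nodes, and replace each edge by a complete bipartite graph. The result has $n=3m$ nodes and at least $3^{m}$ such induced paths. So $f(V)\ge3^{n/3}$. Each coordinate has minimum 0 on $Q$ and the coordinates sum to $f(V)$, so some coordinate has width at least $3^{n/3}/n$.
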